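\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Assumption}{Assumption}

\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rbd}{rbd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\csupp}{\widehat{\operatorname{supp}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\title{Convex Order and Extreme Points: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

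\begin{document}
\maketitle

\begin{abstract}
The distributions of posterior means available to a sender are the probability measures that lie below the prior in convex order. \citet{wang2026} characterizes the extreme points of this set in any finite dimension. If the prior does not charge the boundaries of the irreducible components, a distribution is extreme exactly when its support is affinely independent within almost every component. We give a short proof. By the Hahn--Banach theorem, extremality allows every integrable function to be approximated by differences of convex functions with small convex-order slack. These convex functions become affine on each component in the limit, which forces affine independence. The argument treats all components at once, and it needs no description of polar sets and no measurable selection. It also covers unbounded state spaces.
\end{abstract}

\section{Introduction}

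A sender who cares about beliefs only through their means chooses, in effect, a distribution of posterior means. By \citet{blackwell1953} and \citet{strassen1965}, she can induce precisely the mean-preserving contractions of the prior. Her payoff is linear in this choice, so under the usual compactness and continuity conditions some extreme contraction is optimal.

On the line, the extreme contractions of a continuous prior were found by \citet{kleiner2021} and \citet{arieli2023}: information is pooled on disjoint intervals, with at most two posterior means in each. In higher dimensions the intervals are replaced by the irreducible components of \citet{demarch2019}. These are relatively open convex sets, which may differ in dimension and may be uncountably many. Theorem 2 of \citet{wang2026} states that, when their boundaries are negligible, extremality is equivalent to affine independence of the conditional support in almost every component.

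Theorem \ref{Th1} below is this result, without the restriction to a compact state space. The difficult direction is necessity, and our proof of it rests on two observations. First, at an extreme point every integrable function is close to a difference of two convex functions for which the convex-order inequality nearly binds (Lemma \ref{lm2}). Second, a sequence of convex functions with summable slack is asymptotically affine on almost every component (Lemma \ref{lm3}). Hence, outside a null set, every affine relation among points of one component is also satisfied by the indicator of each rational ball. Only the trivial relation has this property.

Section \ref{sec4} records what the same argument gives without the boundary assumption. It recovers the affine-independence conclusion of Wang's Theorem 3, and strengthens it enough to detect Wang's example of a non-extreme distribution whose conditional supports are all affinely independent.

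The proof of necessity in \citet{wang2026} starts from the characterization of polar sets in \citet[Theorem 2.5]{demarch2019}. It derives a transport with full conditional supports, builds a perturbation on a single component, and controls that perturbation uniformly with a system of anchor neighborhoods. It then uses the assertion that almost every conditional distribution of an extreme point is extreme, which calls for a measurable choice of perturbations across components. None of these steps is needed here. From martingale transport we use only Strassen's theorem and the existence of the components, without which the theorem cannot be stated. The key step, Proposition \ref{pr2}, does not use the components either. For sufficiency we keep Wang's idea that mass and mean are pinned down on each component, but we avoid comparing the partitions of different contractions. The closest earlier result is due to \citet{kleiner2024}, who prove a necessary condition of the same kind for finitely supported contractions of an absolutely continuous prior.

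Both of our observations have precedents. Lemma \ref{lm2} adapts to the convex order the classical Hahn--Banach tests for extremality of \citet{buck1959}, \citet{phelps1961} and \citet{douglas1964}. \citet{campi2016} apply Douglas's test to a different convex set, the martingale transports with two fixed marginals. Lemma \ref{lm3} is an elementary form of the link between small slack and asymptotically affine sequences in \citet[Section 3.2]{obloj2017}. Its device of subtracting a supporting affine function also appears in \citet{demarch2019} and in the proof of Wang's Proposition 3. Our contribution is to combine the two observations.

Section \ref{sec2} introduces the components and the boundary assumption. Section \ref{sec3} proves the theorem, and Section \ref{sec4} drops the assumption.

\section{Characterization}\label{sec2}

\subsection{Preliminaries and Notation}

The state space $X\subset\R^n$ is nonempty, closed and convex. Probability measures are Borel and have finite first moment, and $\mu_0$ is a fixed prior on $X$. We write $\ri$, $\rbd$ and $\cl$ for relative interior, relative boundary and closure, and $\csupp(\rho)$ for the smallest closed convex set of full $\rho$-measure. A set is \textbf{affinely independent} if, for any distinct points $z_1,\dots,z_m$ in it, the equations $\sum_i\beta_i=0$ and $\sum_i\beta_iz_i=0$ force every $\beta_i$ to vanish. Such a set has at most $n+1$ points.

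Let $\C$ be the cone of Lipschitz convex functions on $\R^n$. We write $\mu\preccurlyeq\mu_0$ if the \textbf{slack}
\[
G(\varphi):=\int\varphi\,d\mu_0-\int\varphi\,d\mu
\]
is nonnegative for every $\varphi\in\C$. The set of probability measures $\mu$ on $X$ with this property is $MPC(\mu_0)$. A \textbf{martingale transport} is a coupling $p(dx,dy)=\mu(dx)p_x(dy)$ of $\mu$ and $\mu_0$ in which $p_x$ has mean $x$ for $\mu$-almost every $x$. The set of these is $\M(\mu,\mu_0)$. By \citet{strassen1965}, it is nonempty if and only if $\mu\preccurlyeq\mu_0$.\footnote{Every finite convex function on $\R^n$ is an increasing limit of members of $\C$, so testing on $\C$ suffices for Strassen's theorem. Jensen's inequality then extends the order to all convex functions on $X$ whose integrals exist. Our definition therefore agrees with that of \citet{wang2026}.}

We take kernels to be Borel and put $p_x=\delta_x$ on a null set, so that every $p_x$ has mean $x$. For $\varphi\in\C$, Jensen's inequality and the marginal conditions give
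\begin{equation}\label{eq:gap}
g_\varphi(x):=\int\varphi\,dp_x-\varphi(x)\geq0,
\qquad
\int g_\varphi\,d\mu=G(\varphi).
\end{equation}

\subsection{Irreducible Components}

Fix $\mu\in MPC(\mu_0)$. The following published result defines the objects in the theorem.

\begin{Proposition}[{\citealp[Theorem 2.1]{demarch2019}}]\label{pr1}
There are a transport $\hat p\in\M(\mu,\mu_0)$ and relatively open convex sets $\{A_x\}_{x\in X}$, any two equal or disjoint, with $x\in A_x$ for every $x$, such that:
\begin{itemize}
\item[(a)] $A_x=\ri\csupp(\hat p_x)$ for $\mu$-almost every $x$;
\item[(b)] for each $p\in\M(\mu,\mu_0)$, $\csupp(p_x)\subset\cl A_x$ for $\mu$-almost every $x$;
\item[(c)] the label map $K(x):=A_x$ is analytically measurable, where a cell is identified with its closure and closed convex sets carry the (Polish) Wijsman topology.
\end{itemize}
\end{Proposition}

The cells $A_x$ are the \textbf{irreducible components}. By (c), $K$ agrees with a Borel map outside a $(\mu+\mu_0)$-null set, so we may condition on it. Let $\lambda$ be the law of $K$ under $\mu$, and let $\mu_{\mid A}$ and $\mu_{0\mid A}$ be the conditional distributions of $\mu$ and $\mu_0$ given $K=A$. Then $\mu_{\mid A}(A)=1$ for $\lambda$-almost every $A$. The same notation applies to any other measurable family of cells.

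The next definition and assumption are those of \citet{wang2026}.

\begin{Definition}\label{df1}
For a measurable family $\{B_x\}_{x\in X}$ of relatively open convex sets, we say that $\mu_{\mid B_x}$ is \textbf{concentrated} on $\cl B_x$ for $\mu$-almost every $x$ if every $p\in\M(\mu,\mu_0)$ satisfies $\csupp(p_x)\subset\cl B_x$ $\mu$-almost everywhere, and some $p\in\M(\mu,\mu_0)$ satisfies this with equality $\mu$-almost everywhere.\footnote{Wang phrases the definition one cell at a time. Individual cells may be null and kernels are determined only $\mu$-almost everywhere, so we state it for the whole family.}
\end{Definition}

\begin{Assumption}\label{As1}
The union $\mathcal V$ of the sets $\rbd A_x$ over all non-singleton components is $\mu_0$-null.
\end{Assumption}

The assumption enters only through the following lemma.

\begin{Lemma}\label{lm1}
Under Assumption \ref{As1}, every $p\in\M(\mu,\mu_0)$ satisfies $K(y)=K(x)$ for $p$-almost every $(x,y)$.
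\end{Lemma}
\pf Almost surely $y\in\cl A_x$, by Proposition \ref{pr1}(b), and $y\notin\mathcal V$, because $y$ has law $\mu_0$. Since $\cl A_x\setminus A_x\subset\mathcal V$, it follows that $y\in A_x$, and hence $A_y=A_x$. \done

\section{Extreme Points}\label{sec3}

We first turn extremality into an approximation property. Assumption \ref{As1} plays no role until Theorem \ref{Th1}. For $f\in L^1(\mu)$, define
\[
N(f):=\inf_{\varphi,\psi\in\C}\left\{\int|f-\varphi+\psi|\,d\mu+G(\varphi)+G(\psi)\right\}.
\]

\begin{Lemma}\label{lm2}
If $\mu$ is an extreme point of $MPC(\mu_0)$, then $N(f)=0$ for every $f\in L^1(\mu)$.
\end{Lemma}
\pf The slack $G$ is nonnegative, additive and positively homogeneous on the convex cone $\C$, and exchanging $\varphi$ with $\psi$ gives $N(-f)=N(f)$. So $N$ is a seminorm. By its definition,
\[
N(f)\leq\int|f|\,d\mu\quad(f\in L^1(\mu)),
\qquad
N(\varphi)\leq G(\varphi)\quad(\varphi\in\C).
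\]
Fix $f$. The Hahn--Banach theorem gives a linear functional $L$ on $L^1(\mu)$ with $|L|\leq N$ and $L(f)=N(f)$. By the first inequality, $L$ is integration against $h\mu$ for some Borel $h$ with $|h|\leq1$. By the second,
\begin{equation}\label{eq:slack}
\left|\int\varphi h\,d\mu\right|\leq G(\varphi)\qquad\text{for all }\varphi\in\C.
\end{equation}
Taking $\varphi=1$ shows that $(1+h)\mu$ and $(1-h)\mu$ are probability measures, and \eqref{eq:slack} then says that both lie in $MPC(\mu_0)$. Their midpoint is $\mu$. Thus $h=0$ $\mu$-almost everywhere, and $N(f)=L(f)=0$. \done

The second lemma concerns a single probability measure.

\begin{Lemma}\label{lm3}
Let $\rho$ be a probability measure with mean $x$, and let $\varphi_k\in\C$ satisfy $\sum_k\big(\int\varphi_k\,d\rho-\varphi_k(x)\big)<\infty$. Then there are affine functions $\ell_k$ such that $\varphi_k-\ell_k\to0$ at every point of $\ri\csupp(\rho)$.
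\end{Lemma}
\pf Choose affine $\ell_k\leq\varphi_k$ with $\ell_k(x)=\varphi_k(x)$. The function $R:=\sum_k(\varphi_k-\ell_k)$ is convex with values in $[0,\infty]$. Since $\int\ell_k\,d\rho=\varphi_k(x)$, the hypothesis says that $\int R\,d\rho<\infty$. Hence $F:=\{y\in\csupp(\rho):R(y)<\infty\}$ is a convex set of full $\rho$-measure, and so $\cl F=\csupp(\rho)$. A convex set contains the relative interior of its closure \citep[Theorem 6.3]{rockafellar1970}. The series $R$ therefore converges on $\ri\csupp(\rho)$, and its terms tend to zero there. \done

Combining the two lemmas gives affine independence for any martingale transport.

\begin{Proposition}\label{pr2}
Let $\mu$ be an extreme point of $MPC(\mu_0)$ and let $p\in\M(\mu,\mu_0)$. There is a Borel set $D\subset X$ with $\mu(D)=1$ such that $D\cap\ri\csupp(p_x)$ is affinely independent for every $x\in D$.
\end{Proposition}
\pf Let $f_1,f_2,\dots$ be the indicators of the open balls with rational center and radius. By Lemma \ref{lm2}, for all $j,k\geq1$ there are $\varphi_{jk},\psi_{jk}\in\C$ with
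\[
\int|f_j-\varphi_{jk}+\psi_{jk}|\,d\mu+G(\varphi_{jk})+G(\psi_{jk})<2^{-k}.
\]
Let $D$ be the set of points of $X$ at which, for every $j$, the series
\[
\sum_{k\geq1}\Big(|f_j-\varphi_{jk}+\psi_{jk}|+g_{\varphi_{jk}}+g_{\psi_{jk}}\Big)
\]
converges. By \eqref{eq:gap}, each series has nonnegative Borel terms and $\mu$-integral at most one. So $D$ is Borel and $\mu(D)=1$.

Fix $x\in D$, distinct points $z_1,\dots,z_m\in D\cap\ri\csupp(p_x)$, and numbers $\beta_i$ with $\sum_i\beta_i=0$ and $\sum_i\beta_iz_i=0$. Then $\sum_i\beta_i\ell(z_i)=0$ for every affine $\ell$. Fix $j$. Because $x\in D$, Lemma \ref{lm3} applies with $\rho=p_x$ to both $(\varphi_{jk})_k$ and $(\psi_{jk})_k$. It shows that $\sum_i\beta_i\varphi_{jk}(z_i)$ and $\sum_i\beta_i\psi_{jk}(z_i)$ tend to zero as $k\to\infty$. Because each $z_i\in D$,
\[
\sum_i\beta_if_j(z_i)=\lim_{k\to\infty}\sum_i\beta_i\big(\varphi_{jk}(z_i)-\psi_{jk}(z_i)\big)=0.
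\]
This holds for every $j$. A ball that contains $z_i$ and none of the other points gives $\beta_i=0$. \done

We can now prove the characterization. For compact $X$ it is Theorem 2 of \citet{wang2026}.

\begin{Theorem}\label{Th1}
Let $\mu\in MPC(\mu_0)$ satisfy Assumption \ref{As1}. Then $\mu$ is extreme in $MPC(\mu_0)$ if and only if there is a measurable family $\{B_x\}_{x\in X}$ of relatively open convex sets, any two equal or disjoint, such that (i)--(iv) hold for $\mu$-almost every $x$ and (v) holds:
\begin{itemize}
\item[(i)] $x\in B_x$;
\item[(ii)] $\mu_{\mid B_x}$ is concentrated on $\cl B_x$;
\item[(iii)] the support of $\mu_{\mid B_x}$ is affinely independent;
\item[(iv)] $\mu_{\mid B_x}\preccurlyeq\mu_{0\mid B_x}$;
\item[(v)] $\mu$ and $\mu_0$ agree outside the union of the non-singleton sets $B_x$.
\end{itemize}
\end{Theorem}
\pf \emph{Sufficient condition.} Definition \ref{df1} and Proposition \ref{pr1} show that each of $\cl A_x$ and $\cl B_x$ contains the other for $\mu$-almost every $x$. Thus $B_x=A_x$ almost everywhere, and (iii) holds for the irreducible components.

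Suppose $\mu=\frac12(\mu_1+\mu_2)$ with $\mu_1,\mu_2\in MPC(\mu_0)$. Write $\mu_1=(1+h)\mu$ and $\mu_2=(1-h)\mu$ with $|h|\leq1$, and choose $p^i\in\M(\mu_i,\mu_0)$. The average $\frac12(p^1+p^2)$ belongs to $\M(\mu,\mu_0)$. By Lemma \ref{lm1}, $K(y)=K(x)$ almost surely under this average, and hence under each $p^i$. For every bounded Borel function $u$ of the label and every affine $\ell$, the martingale property gives
\begin{align*}
\int u(K(x))\,\ell(x)\,\mu_i(dx)
&=\int u(K(x))\,\ell(y)\,p^i(dx,dy)\\
&=\int u(K(y))\,\ell(y)\,\mu_0(dy).
\end{align*}
The last expression does not depend on $i$, so $\int u(K)\,\ell\,h\,d\mu=0$. Since $u$ is arbitrary, taking for $\ell$ the constant $1$ and the $n$ coordinates yields
\[
\int h\,d\mu_{\mid A}=0,\qquad\int z\,h(z)\,\mu_{\mid A}(dz)=0
\qquad\text{for $\lambda$-almost every }A.
\]
By (iii), the numbers $h(z)\mu_{\mid A}(\{z\})$, with $z$ in the finite support of $\mu_{\mid A}$, all vanish. Hence $h=0$ $\mu$-almost everywhere, and $\mu_1=\mu_2$.

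\emph{Necessary condition.} Take $B_x=A_x$. Proposition \ref{pr1} gives (i) and (ii).

For (iii), apply Proposition \ref{pr2} to $\hat p$, and remove from $D$ a Borel null set outside which Proposition \ref{pr1}(a) holds. If a component $A$ contains some $x\in D$, then $A=\ri\csupp(\hat p_x)$. So $D\cap A$ is affinely independent for every component $A$, and in particular finite. For $\lambda$-almost every $A$ we have $\mu_{\mid A}(D\cap A)=1$, and therefore $\supp\mu_{\mid A}\subset D\cap A$.

For (iv) and (v), let $(Z,Y)$ have law $\hat p$. By Lemma \ref{lm1}, $K(Y)=K(Z)$ almost surely. Thus, for $\lambda$-almost every $A$, the measure $\mu_{0\mid A}$ is the law of $Y$ given $K(Z)=A$, which is $\int\hat p_x\,\mu_{\mid A}(dx)$. Jensen's inequality gives (iv). Finally, almost surely $Z$ lies in a singleton component if and only if $Y$ does, and in that case $Y=Z$. This gives (v). \done

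\section{When the Boundary Assumption Fails}\label{sec4}

Our proof of (iii) made no use of Assumption \ref{As1}. It can also be pushed to the atoms on the boundary of a component, and Lemma \ref{lm2} has a converse.

\begin{Theorem}\label{Th2}
Let $\mu\in MPC(\mu_0)$.
\begin{itemize}
\item[(a)] $\mu$ is extreme if and only if $N$ vanishes on $L^1(\mu)$.
\item[(b)] If $\mu$ is extreme, then $\mu_{\mid A}$ has affinely independent support for $\lambda$-almost every $A$.
\item[(c)] If $\mu$ is extreme, Proposition \ref{pr2} remains true when the atoms of $p_x$ are added to $\ri\csupp(p_x)$.
\end{itemize}
\end{Theorem}
\pf One direction of (a) is Lemma \ref{lm2}. For the other, suppose $(1\pm h)\mu\in MPC(\mu_0)$. Then $|h|\leq1$ and \eqref{eq:slack} holds. Writing $f=(f-\varphi+\psi)+\varphi-\psi$ gives $|\int fh\,d\mu|\leq N(f)=0$, and $f=h$ gives $h=0$. Part (b) was proved in Theorem \ref{Th1}. For (c), the function $R$ in Lemma \ref{lm3} is $\rho$-integrable, so it is finite at every atom of $\rho$. Hence $\varphi_k-\ell_k\to0$ at the atoms as well, and the proof of Proposition \ref{pr2} applies unchanged. \done

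Wang shows by an example that the condition in (b) does not imply extremality. Part (c) accounts for that example.

\begin{Example}[{\citealp[Example 2]{wang2026}}]\normalfont
Let $U$ be uniform on $X=[0,1]^2$, let $b$ be the center of the square, and let $E$ be the set of midpoints of its four edges. Put
\[
\mu_0=\tfrac15U+\tfrac15\sum_{e\in E}\delta_e,
\qquad
\mu=\tfrac35\delta_b+\tfrac1{10}\sum_{e\in E}\delta_e.
\]
The five atoms of $\mu$ lie in five different components, so the condition in (b) holds. Consider the martingale transport with $p_b=\frac13U+\frac16\sum_{e\in E}\delta_e$ and $p_e=\delta_e$ for $e\in E$. Every set of full $\mu$-measure contains $b$, which lies in $\ri\csupp(p_b)$, together with the four atoms of $p_b$. Five points of the plane are affinely dependent, so $\mu$ is not extreme by (c).
\end{Example}

\section{Conclusion}

Extremality in the convex order is an approximation property, and affine independence follows from it because convex functions with small slack are nearly affine on each component. The boundary assumption serves only to keep transported mass inside its own component, which yields the converse and the local dominance conditions. Without that assumption, Theorem \ref{Th2}(a) is an exact test but not a geometric one. We do not give a geometric characterization in that case.

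\end{document}
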